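\documentclass[a4paper]{article}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\N}{\mathbb N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\bM}{\mathbf M}
\newcommand{\two}{\mathbf 2}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\bil}{\mathsf b}
\newcommand{\der}{\mathsf{der}}
\DeclareMathOperator{\cl}{cl}

\title{Changing the monoid of degrees in coherent differentiation:\\
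Taylor expansion is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ehrhard and Walch have attached a coherent differential calculus to every positive partial commutative monoid of degrees. They proved that all these calculi exist in a representably summable model of linear logic whose exponential is free. We replace this hypothesis by a necessary and sufficient one. A model has all these calculi, analytic for the total monoids, if and only if it has an analytic Taylor expansion. The model need not be closed or representable, and its exponential need not be free.

More generally, for every total monoid $D$ we determine all the monoids $E$ such that an analytic $D$-differentiation always gives rise to an $E$-differentiation. They are those which have a continuous primitive positive interpretation in $D$. For finite $D$ this is a decidable condition on the endomorphisms of $D$. We also show that uniqueness fails for non-free exponentials, and that analyticity cannot be omitted.
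\end{abstract}

\section*{Introduction}

In models of deterministic or probabilistic computation, two morphisms cannot always be added, so the Leibniz rule has no immediate meaning. Coherent differentiation \cite{Ehr23} solves this problem by differentiating a function only along summable pairs of arguments. With summable sequences in place of pairs, the same idea gives Taylor expansion \cite{EW25}.

\paragraph*{Monoids of degrees.}
Ehrhard and Walch \cite{EW26} have shown that these are two instances of one theory, whose parameter is a partial monoid $E$ of degrees. An $E$-differentiation turns a non-linear morphism $f$ into a morphism $Tf$ acting on summable families $x=(x_a)_{a\in E}$. Informally, $Tf(x)_a$ is the coefficient of $\varepsilon^a$ in $f(\sum_e x_e\varepsilon^e)$. One gets derivatives for $E=\{0,1\}$ with $1+1$ undefined, finite differences for $1+1=1$, and Taylor expansion for $E=\N$. When $E$ is total, we call $T$ \emph{analytic} if the components of $Tf(x)$ add up to $f(\sum_e x_e)$.

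Their existence theorem \cite[\S6.1]{EW26} assumes that summability is representable and that the exponential is free (Lafont). It concludes that there is exactly one representable $E$-differentiation, which is analytic when $E$ is total. It does not say what is needed for existence, nor how the calculi for different monoids depend on one another.

\paragraph*{Contribution of the paper.}
We answer the first question in full, and the second for all analytic calculi. A \emph{model} is a resource category with summability structures (Section~\ref{sec:prelim}). We assume neither freeness, nor representability, nor closedness.

\begin{thmA}
For a model with countable sums, the following are equivalent.
\begin{enumerate}
\item For every monoid of degrees $E$ there is an $E$-differentiation, which is analytic when $E$ is total.
\item There is an analytic $\N$-differentiation.
\end{enumerate}
Each analytic $\N$-differentiation belongs to exactly one family $(T_E)_E$ of differentiations which is natural in $E$.

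For a model with finite sums, condition 1 for all finite $E$ holds if and only if there is an analytic differentiation for each of the monoids $C_n=\N/(n\sim 2n)$, $n\geq1$.
\end{thmA}

Condition 2 is an instance of condition 1, so it cannot be weakened. It is strictly weaker than freeness, even among closed representable models (Proposition~\ref{prop:nonunique}). We deduce Theorem~A from a classification. Interpretations are defined in Section~\ref{sec:interp} and do not refer to any category.

\begin{thmB}
Let $D$ be a total monoid of degrees. There is a closed, representably summable model $\cG_D$ with an analytic $D$-differentiation such that, for every monoid of degrees $E$, the following are equivalent.
\begin{enumerate}
\item Every model with countable sums and an analytic $D$-differentiation has an $E$-differentiation.
\item The model $\cG_D$ has an $E$-differentiation.
\item The monoid $E$ has an interpretation in $D$.
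\end{enumerate}
The same equivalence holds with analytic $E$-differentiations and total interpretations.
\end{thmB}

We make the criterion explicit for finite $D$, and we find all the total monoids which can replace $\N$ in Theorem~A. Every non-zero submonoid of $\N$ can, but $\N^2$ cannot: Taylor expansion in two formal variables does not imply Taylor expansion in one.

\paragraph*{Contents.}
Section~\ref{sec:appetizer} shows the method on an example, and Section~\ref{sec:prelim} restates the axioms in the Kleisli category. Section~\ref{sec:def} exhibits sets of degrees which every analytic differentiation preserves. Sections~\ref{sec:interp} and~\ref{sec:generic} prove the two directions of Theorem~B. Section~\ref{sec:ex} contains the proof of Theorem~A, the explicit criteria and the counterexamples.

\paragraph*{Related work.}
The existence theorem of \cite{EW26} generalizes the first-order case \cite{Ehr23} and the case $E=\N$ \cite{EW25}. The implication from Taylor expansion to first-order differentiation, a special case of Theorem~A, is stated as expected in the introduction of \cite{EW25}. Tasson and Walch \cite{TW26} construct Taylor expansions in web models. Geoffroy, Tasson and Walch \cite{GTW26} show that one of these, K\"othe spaces, is not Lafont. Building new functors from the iterates of a tangent functor is a familiar idea, see \cite{Leu17,Wal25}.

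Primitive positive interpretations come from universal algebra, where they characterize continuous clone homomorphisms \cite{BP15}. Ours allow countable formulas and countable dimension, and we use no result from that theory. Our models come from the standard construction of a linear-non-linear adjunction by Kan extension, see for instance \cite[\S7.4]{Mal13}.

\section{Differences from Taylor expansion}\label{sec:appetizer}

Let $T$ be an analytic $\N$-differentiation. The natural candidate for the finite difference of $f$ maps $(x_0,x_1)$ to $(y_0,\sum_{n\geq1}y_n)$, where $y=Tf(x_0,x_1,0,\dots)$. For the chain rule, we need $\sum_{n\geq1}Tg(y)_n$ to depend only on $y_0$ and $\sum_{n\geq1}y_n$. We cannot prove this by subtraction, since sums need not be cancellative.

Instead, form an $\N^2$-indexed family $z$ by putting $y_0$ at $(0,0)$ and $y_n$ at $(n,1)$ for $n\geq1$. It vanishes outside
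\[ K=\{(m,n)\mid m=0\Leftrightarrow n=0\}, \]
and the axioms force $T^2g(z)$ to vanish outside $K$ too. The two marginals of $T^2g(z)$ are $Tg(y)$ and $Tg(y_0,\sum_{n\geq1}y_n,0,\dots)$. They therefore have the same sum over the non-zero degrees.

The set $K$ is the kernel of the quotient map $\N\to\{0,1\}$. In general we shall need a presentation of the new monoid whose kernel is preserved in this way.

\section{Preliminaries}\label{sec:prelim}

\subsection{Degrees and sums}

A \emph{monoid of degrees} is a countable partial commutative monoid $E$ in which $a+b=0$ implies $a=b=0$. Adding an absorbing element $\bot$, the value of the undefined sums, gives a commutative monoid $E_\bot$. We put $E^*=E\setminus\{0\}$. A \emph{morphism} $E\pto E'$ is a monoid morphism $E_\bot\to E'_\bot$ which preserves $\bot$. We regard functions into $E_\bot$ as partial functions into $E$. The one-element monoid is allowed, with the identity functor as differentiation.

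As in \cite{EW26} there are two settings, where \emph{small} means respectively countable and finite. Monoids of degrees are taken small. A strong partial commutative monoid (SPCM) has partial sums of small families. Singleton families have the obvious sum, and for a partition $(I_k)_k$ of $I$,
\begin{equation}\tag{PA}
\sum_{i\in I}x_i=\sum_k\sum_{i\in I_k}x_i,
\end{equation}
each side being defined if and only if the other is.

A \emph{model} is a resource (Seely) category whose hom-sets are SPCMs, with an $A$-summability structure $S_A$ for each small set $A$, compatible with $\otimes$ and $\with$ \cite[\S4]{EW26}. We use the following consequences.
\begin{itemize}
\item The morphisms $Z\to S_AX$ are the summable $A$-indexed families of morphisms $Z\to X$.
\item Composition, tensor and pairing preserve sums.
\item $S_AS_B\cong S_{A\times B}$.
\end{itemize}
Each $S_A$ is a retract of a power of a single one, so it suffices to have one of them if idempotents split.

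\subsection{Differentiation in the Kleisli category}

Let $\cK$ be the Kleisli category of $!$. A morphism $x\in\cK(Z,S_AX)$ is a summable family $(x_a)_{a\in A}$ in $\cK(Z,X)$, and we write $f(x)$ for a composite in $\cK$. A partial function $\phi:A\pto B$ acts on such families by $(\phi_*x)_b=\sum_{\phi(a)=b}x_a$.

An \emph{extension} of $S_E$ is a functor $T$ on $\cK$ which agrees with $S_E$ on objects and on linear morphisms. Extensions correspond to distributive laws $\partial:{!S_E}\Rightarrow S_E!$ through $Tf=(S_Ef)\,\partial$ \cite[\S2.4]{EW26}. Hence they are additive in the morphism:
\begin{equation}\label{eq:add}
T\Big(\sum_if_i\Big)(x)_a=\sum_iTf_i(x)_a .
\end{equation}
We say that $T$ \emph{commutes with} $\phi:E^n\pto E^m$ if $\phi_*T^nf(x)=T^mf(\phi_*x)$ for all $f$ and $x$.

Let $\bil\in\cK(X\with Y,X\otimes Y)$ be the inverse Seely isomorphism followed by $\der\otimes\der$. The product $x\cdot y=\bil(x,y)$ preserves sums in each variable. The \emph{Leibniz rule} is
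\[ T\bil(x,y)_e=\sum_{a+a'=e}x_a\cdot y_{a'} . \]

\begin{proposition}\label{prop:axioms}
An $E$-differentiation in the sense of \cite[\S6]{EW26} is the same thing as an extension of $S_E$ which satisfies the Leibniz rule and commutes with
\begin{itemize}
\item the unit $E^0\to E$ and the addition $E^2\pto E$;
\item the exchange $E^2\to E^2$ and the diagonal $E\to E^2$;
\item the zero test $E\pto E^0$, which is defined at $0$ only.
\end{itemize}
For total $E$, it is analytic if and only if it also commutes with the erasure $E\to E^0$.
\end{proposition}

\begin{proof}
These maps induce the natural transformations in the axioms ($\partial$-add), ($\partial$-Schwarz), ($\partial$-lift), ($\partial$-local) and ($\partial$-sum). Each axiom says that its transformations are natural for $T$.

It remains to consider ($\partial$-$\with$). Let $\delta\in\cK(X,{!X})$ be given by the identity of $!X$. Then $T\delta=\partial$, and the inverse Seely isomorphism is $\bil\circ(\delta\with\delta)$. So the axiom says that
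\[ T(\bil\circ(\delta\with\delta))(x,y)_e=\sum_{a+a'=e}T\delta(x)_a\cdot T\delta(y)_{a'} . \]
This follows from the Leibniz rule, since $T$ preserves projections and hence pairing. Conversely, composing it with $\der\otimes\der$ gives the Leibniz rule.
\end{proof}

\begin{convention}
From now on $D$ is a total monoid of degrees and $d\in D^*$ is fixed. In Sections~\ref{sec:def} and~\ref{sec:interp}, $T$ is an analytic $D$-differentiation on a model, in either setting.
\end{convention}

A \emph{matrix} is a map between powers of $D$ each of whose coordinates is a finite sum of coordinates of the argument, repetitions being allowed. A \emph{partial matrix} is the restriction of a matrix to a set $\{u\mid\theta u=0\}$, where $\theta$ is a matrix with values in $D$. Partial matrices compose, because $t+t'=0$ is equivalent to $t=t'=0$.

\begin{lemma}\label{lem:matrix}
$T$ commutes with all partial matrices $D^n\pto D^m$, and $T^k$ satisfies the Leibniz rule for $D^k$.
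\end{lemma}

\begin{proof}
The maps with which $T$ commutes are closed under composition. They are also closed under products with the identity of $D$: apply $T$ to the equation, or instantiate it at $Tf$. The six maps of Proposition~\ref{prop:axioms} generate all partial matrices in this way. The second claim follows by induction, since $T\bil$ is $\bil$ followed by the linear convolution map.
\end{proof}

\section{Definable sets and measures}\label{sec:def}

\subsection{Definable sets}

We give $D$ the discrete topology, and $D^J$ the product topology. Index sets $J$ are countable.

\begin{definition}
A subset of $D^k$ is \emph{definable} if it is the projection on $k$ unknowns of the set of solutions in $D$ of a countable system of conditions of the forms
\[ u=0,\qquad u+v=w,\qquad u=0\Rightarrow v=0 . \]
A subset of $D^J$ is definable if it is closed and its projections on finite sets of coordinates are definable.
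\end{definition}

Each condition defines a submonoid, so definable sets are submonoids. Definable subsets of finite powers are closed under products, countable intersections, and images and inverse images by matrices. As $D^k$ is countable, each $M\subseteq D^k$ has a least definable superset $\cl M$.

\begin{lemma}\label{lem:cl}
If $N\subseteq D^k$ is definable, so is $\{(t,u)\mid t=0\Rightarrow u\in N\}$. For every partial matrix $\phi:D^n\pto D^m$ and $M\subseteq D^n$, we have $\cl\phi(M)=\phi(\cl M)$.
\end{lemma}

\begin{proof}
The first set is defined by $u=u'+u''$, $u'\in N$, and $t=0\Rightarrow u''_j=0$ for all $j$.

Let $\phi$ be the restriction of $\phi_1$ to $\{\theta u=0\}$. The set $\phi(\cl M)$ is definable and contains $\phi(M)$. Conversely, $\{u\mid\theta u=0\Rightarrow\phi_1u\in\cl\phi(M)\}$ is definable and contains $M$, so it contains $\cl M$.
\end{proof}

A family is \emph{carried by} $M$ if it vanishes outside $M$.

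\begin{lemma}\label{lem:inv}
If $x$ is carried by a definable set $M\subseteq D^k$, then so is $T^kf(x)$.
\end{lemma}

\begin{proof}
Suppose first that $M=\{u\mid\phi u=\psi u\}$ for matrices $\phi,\psi$. Then $x$ is carried by $M$ if and only if $(\mathrm{id},\phi)_*x=(\mathrm{id},\psi)_*x$. By Lemma~\ref{lem:matrix} this equation passes to $T^kf(x)$. Next, $x$ is carried by $\{u_i=0\Rightarrow u_j=0\}$ if and only if its restriction to $\{u_i=0\}$ is carried by $\{u_j=0\}$. This passes to $T^kf(x)$ too, since restriction is given by a partial matrix.

In general, number the unknowns of a system defining $M$ by $\N$. For each $u\in M$ choose a solution extending $u$, and let $w^n(u)$ be its first $n$ coordinates. Put $y^n=T^nf(w^n_*x)$ for $n\geq k$. Then $y^k=T^kf(x)$, and $y^n$ is a marginal of $y^{n+1}$. By the first paragraph, $y^n$ is carried by each condition of the system which involves only the first $n$ unknowns.

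If $y^n_v\neq0$, then $y^{n+1}_{v'}\neq0$ for some extension $v'$ of $v$. So if $y^k_u\neq0$, we can extend $u$ step by step to a solution of the whole system, and $u\in M$.
\end{proof}

\subsection{Measures}

A \emph{measure} on a closed set $P\subseteq D^J$, with values in an SPCM, is a function $y$ on the clopen subsets of $P$ such that $y(V)=\sum_iy(V_i)$ for every small partition of a clopen set $V$ into clopen sets. On a small discrete set, a measure is a summable family. Measures can be pushed forward along continuous partial maps with clopen domain, and this is functorial.

The next lemma is the analogue of Kolmogorov's extension theorem.

\begin{lemma}\label{lem:kolm}
Taking marginals on finite sets of coordinates is a bijection between the measures on $P$ and the compatible systems of summable families carried by the finite projections of $P$.
\end{lemma}

\begin{proof}
We may assume $J=\N$. A \emph{node} is a finite prefix $u$ of an element of $P$, and its \emph{cylinder} $[u]$ is the set of the elements of $P$ extending it. Every clopen set is the disjoint union of the cylinders of the minimal nodes whose cylinder it contains. In the finite setting this union is finite, by compactness. So a measure is determined by its marginals.

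Conversely, take a compatible system $(y_u)$. Suppose that $[u]$ is partitioned by the cylinders of a set $\mathcal B$ of nodes extending $u$. Consider the nodes which extend $u$ and are proper prefixes of elements of $\mathcal B$. They form a well-founded tree, since an infinite branch would be a point of $[u]$ lying in no cylinder of $\mathcal B$. Every child of a node of this tree is in the tree or in $\mathcal B$. Induction on the tree and (PA) give $y_u=\sum_{v\in\mathcal B}y_v$.

For a clopen set $V$, let $y(V)$ be the sum of the $y_v$ over a partition of $V$ into cylinders. This sum exists, because the partition extends to one of $P$. It does not depend on the partition, because two partitions have a common refinement. Additivity follows from (PA).
\end{proof}

We identify a measure on $P$ with its image on $D^J$, and say that the latter is carried by $P$. Let $y$ be a measure on $D^J$ with values in $\cK(Z,X)$, and let $f\in\cK(X,Y)$. We define $f[y]$ to be the measure whose marginal on any $k$ coordinates is $T^kf$ applied to the marginal of $y$. These marginals are compatible by Lemma~\ref{lem:matrix}. Checking on marginals, with Lemmas~\ref{lem:matrix} and~\ref{lem:inv}, we obtain the following.
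\begin{itemize}
\item[(M1)] $\phi_*f[y]=f[\phi_*y]$ for every partial matrix $\phi:D^J\pto D^{J'}$.
\item[(M2)] $(g\circ f)[y]=g[f[y]]$, and $h[y]=h\circ y$ when $h$ is linear.
\item[(M3)] If $y$ is carried by a definable set, then so is $f[y]$.
\end{itemize}

\section{The differentiation induced by an interpretation}\label{sec:interp}

Let $P\subseteq D^J$ and $Q\subseteq D^{J'}$ be closed, and let $\beta:P\to E_\bot$ and $\gamma:Q\to E_\bot$ be continuous, $E_\bot$ being discrete. We consider the closed set
\[ K(\gamma,\beta)=\{(u,v,t)\in Q\times P\times D\mid (t=0\text{ and }\gamma u=\beta v)\text{ or }(t\neq0\text{ and }\gamma u=\bot)\}. \]
It is a submonoid whenever $\beta$ and $\gamma$ are monoid morphisms. On it, define $p(u,v,t)=u$, and $p'(u,v,t)=v$ if $t=0$, with $p'$ undefined otherwise. These are partial matrices, and
\begin{equation}\label{eq:pp}
\gamma p=\beta p'\quad\text{as partial functions }K(\gamma,\beta)\pto E .
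\end{equation}

\begin{definition}
An \emph{interpretation} of $E$ in $D$ is a continuous monoid morphism $\beta:P\to E_\bot$, on a closed submonoid $P\subseteq D^J$, such that
\begin{enumerate}
\item the image of $\beta$ contains $E$;
\item there is a matrix $\zeta:D^J\to D$ with $\beta u=0\Leftrightarrow\zeta u=0$ for $u\in P$;
\item $K(\beta,\beta)$ is definable.
\end{enumerate}
It is \emph{total} if $\beta(P)=E$. In that case the last condition says that the kernel of $\beta$ is definable.
\end{definition}

Fix an interpretation and a function $s:E\to P$ with $\beta s=\mathrm{id}$. The set $P$ is definable, since it is a projection of $K(\beta,\beta)$. By (M3) we can therefore put
\[ T_Ef(x)=\beta_*f[s_*x], \]
where $\beta_*$ discards the mass sent to $\bot$. This commutes with precomposition, so it defines a morphism $T_Ef\in\cK(S_EX,S_EY)$.

\begin{lemma}\label{lem:K}
If $K(\gamma,\beta)$ is definable, then $\gamma_*f[y]=T_Ef(\gamma_*y)$ for every measure $y$ on $Q$. In particular this holds for $\gamma=\beta$.
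\end{lemma}

\begin{proof}
Let $z$ be the image of $y$ under the continuous map $Q\to K(\gamma,\beta)$ which sends $u$ to $(u,s\gamma u,0)$ if $\gamma u\in E$, and to $(u,0,d)$ otherwise. Then $p_*z=y$ and $p'_*z=s_*\gamma_*y$. By (M3), $f[z]$ is carried by $K(\gamma,\beta)$. So (M1) and \eqref{eq:pp} give
\[ \gamma_*f[y]=\gamma_*p_*f[z]=\beta_*p'_*f[z]=\beta_*f[s_*\gamma_*y].\qedhere \]
\end{proof}

\begin{lemma}\label{lem:fubini}
$T_E$ is an extension of $S_E$ and satisfies the Leibniz rule. If $\beta'$ is an interpretation of $E'$, with section $s'$, then
\[ T_ET_{E'}f(x)=(\beta\times\beta')_*f[(s\times s')_*x]. \]
\end{lemma}

\begin{proof}
By (M2), $T_E$ agrees with $S_E$ on linear morphisms. By Lemma~\ref{lem:K},
\[ T_Eg(T_Ef(x))=\beta_*g[f[s_*x]]=T_E(g\circ f)(x). \]
By the Leibniz rule for the $T^k$, the measure $\bil[s_*(x,y)]$ is the image of the family $(x_a\cdot y_{a'})_{a,a'}$ under $(a,a')\mapsto sa+sa'$. Since $\beta(sa+sa')=a+a'$, the Leibniz rule holds for $T_E$.

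For the last claim, let $\mathcal B$ and $\mathcal B'$ be sets of nodes whose cylinders partition $\beta^{-1}(e)$ and $\beta'^{-1}(e')$. Write $s^k$ for the first $k$ coordinates of $s$, and $|u|$ for the length of a node. The $e'$-component of $T_{E'}f$ is the sum, over $v\in\mathcal B'$, of the morphisms $x\mapsto T^{|v|}f(s'^{\,|v|}_*x)_v$. Applying \eqref{eq:add} to the extensions $T^{|u|}$, we get
\[ T_ET_{E'}f(x)_{e,e'}=\sum_{u\in\mathcal B}\sum_{v\in\mathcal B'}T^{|u|+|v|}f\big((s^{|u|}\times s'^{\,|v|})_*x\big)_{u,v}. \]
This is the value of $f[(s\times s')_*x]$ on $\beta^{-1}(e)\times\beta'^{-1}(e')$.
\end{proof}

\begin{theorem}\label{thm:suff}
$T_E$ is an $E$-differentiation. It is analytic if the interpretation is total.
\end{theorem}

\begin{proof}
We check the commutations of Proposition~\ref{prop:axioms}. Let $\phi:E^n\pto E^m$ be the unit, the addition, the exchange or the diagonal, or the erasure if $\beta$ is total. Let $\tilde\phi:P^n\to P^m$ be the matrix given by the same formula. Write $\beta^{\times n}$ and $s^{\times n}$ for cartesian powers. Then $\phi\beta^{\times n}=\beta^{\times m}\tilde\phi$ as partial functions. By Lemma~\ref{lem:fubini} and (M1),
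\[ \phi_*T_E^nf(x)=\beta^{\times m}_*f[\tilde\phi_*s^{\times n}_*x]. \]
The right-hand side equals $T_E^mf(\phi_*x)$. This is immediate for $m=0$, and is Lemma~\ref{lem:K} for $m=1$. For $m=2$ it is Lemma~\ref{lem:fubini}, because $\tilde\phi s^{\times n}=s^{\times2}\phi$ for the exchange and the diagonal.

For the zero test, $T_Ef(x)_0$ is the value of $f[s_*x]$ on $\{\zeta u=0\}$. By (M1) this is $Tf(\zeta_*s_*x)_0=f((\zeta_*s_*x)_0)=f(x_0)$.
\end{proof}

\section{The generic model}\label{sec:generic}

\subsection{Models of natural operations}

Let $\bM$ be the category of SPCMs with countable sums and sum-preserving maps. It is cocomplete and symmetric monoidal closed, with pointwise sums in the internal hom and in products, and its tensor classifies bilinear maps \cite{Hos12,TA22}. We use two kinds of objects.
\begin{itemize}
\item $\cP(A)$ is the power set of a countable set $A$, with disjoint unions as sums. The functor $S_A=\cP(A)\multimap-$ maps $X$ to its summable $A$-indexed families. A family of these is summable exactly when the double family is. So $\bM$ is representably summable, and $\cP(A)\otimes\cP(B)\cong\cP(A\times B)$.
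\item $\two$ is $\{0,1\}$ with suprema as sums. The elements of $S_A(\two^I)$ are the subsets of $I\times A$.
\end{itemize}

Let $\cA$ be a small category with finite coproducts. Let $A\mapsto|A|$ be a strong symmetric monoidal functor from $\cA$ to countable sets and partial functions, taking coproducts to products of sets. The codiagonal makes $|A|$ a partial commutative monoid.

With inverse images, $A\mapsto\cP|A|$ is a strong symmetric monoidal functor $\cA^{\mathrm{op}}\to\bM$. Its left Kan extension $L:[\cA,\mathbf{Set}]\to\bM$ is strong symmetric monoidal for the cartesian product \cite{IK86}. It has a right adjoint $N$, given by $NX(A)=S_{|A|}X$. This is a linear-non-linear adjunction, so ${!}=LN$ is a resource modality \cite[\S7]{Mel09}. We call the resulting model $\cG(\cA)$.

By adjunction, a Kleisli morphism $f:X\to Y$ is a family of arbitrary functions
\[ f_A:S_{|A|}X\to S_{|A|}Y,\qquad\text{natural in }A\in\cA . \]
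Composition is composition of functions, and linear morphisms act componentwise. The morphism $\bil$ is the lax monoidal structure of $N$, which is convolution over $|A|$. The \emph{points} of $X$, that is, the elements of $\cK(\top,X)$, are the elements of $X$.

For an object $A_0$ of $\cA$, put $(Tf)_A=f_{A+A_0}$. From the description above, $T$ is an extension of $S_{|A_0|}$ and satisfies the Leibniz rule. By naturality of $f$, it commutes with every map between powers of $|A_0|$ which comes from $\cA$.

Let $\cA_D$ be the category of the finite powers of $D$ and partial matrices. The coproduct of $D^n$ and $D^m$ is $D^{n+m}$, with copairing $(u,v)\mapsto\phi u+\psi v$. We put $\cG_D=\cG(\cA_D)$. Taking $A_0=D$ gives an analytic $D$-differentiation $T$ on $\cG_D$, with $T^kf(x)=f_{D^k}(x)$ on points.

\subsection{Extracting an interpretation}

\begin{theorem}\label{thm:nec}
If $\cG_D$ has an $E$-differentiation $U$, then $E$ has an interpretation in $D$. It is total if $U$ is analytic.
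\end{theorem}

\begin{proof}
We read off $\beta$ by applying $U$ to a universal Kleisli morphism. We then deduce the definability of $K(\beta,\beta)$ from the chain rule for $U$.

\medskip\noindent\emph{Step 1: the universal morphism.}
Let $\Omega$ be a countable set of functions $E\to D$. A finite tuple $\alpha$ of elements of $\Omega$ is a function $E\to D^k$, and for $\mu\in D^\Omega$ we write $\mu\alpha\in D^k$ for the tuple of values. Put
\[ P_\Omega=\{\mu\in D^\Omega\mid\mu\alpha\in\cl\alpha(E)\text{ for all finite tuples }\alpha\}. \]
Evaluation gives a function $s_\Omega:E\to P_\Omega$. By Lemma~\ref{lem:cl}, every element of $\cl\alpha(E)$ extends, one coordinate at a time, to an element of $P_\Omega$. Hence $P_\Omega$ is definable, and the restriction $P_{\Omega'}\to P_\Omega$ has dense image when $\Omega\subseteq\Omega'$.

Inverse image therefore embeds the clopen subsets of $P_\Omega$ in those of $P_{\Omega'}$. Let $\mathsf C$ be the union of these Boolean algebras over all $\Omega$. Declare a countable family summable if, for some $\Omega$, it consists of disjoint clopen sets with clopen union, this union being the sum. Countably many $\Omega$ can be merged into one, so $\mathsf C$ is an SPCM.

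An element of $S_A\cP(E)$ is a partial function $\alpha:E\pto A$. For $A=D^k$, let $\bar\alpha$ be its extension by $0$. Let $\tau_\alpha:E\to D$ be $0$ on the domain of $\alpha$ and $d$ elsewhere. Put
\[ \eta_A(\alpha)_a=\{\mu\mid\mu\bar\alpha=a\text{ and }\mu\tau_\alpha=0\}\in\mathsf C . \]
This family is summable. To check naturality, let $\phi$ be the restriction of a matrix $\phi_1$ to $\{\theta u=0\}$. The values $(a,t,a',t')$ of the tuple $(\bar\alpha,\tau_\alpha,\overline{\phi\alpha},\tau_{\phi\alpha})$ on $E$ satisfy
\[ t'=0\Leftrightarrow t+\theta a=0,\qquad t'=0\Rightarrow a'=\phi_1a . \]
These conditions are definable, so the value of any $\mu$ on this tuple satisfies them. This says that $\phi_*\eta(\alpha)=\eta(\phi\alpha)$. Thus $\eta$ is a Kleisli morphism $\cP(E)\to\mathsf C$.

\medskip\noindent\emph{Step 2: a formula for $U$.}
Let $x^0$ be the point $(\{e\})_{e\in E}$ of $S_E\cP(E)$. Then $U\eta(x^0)$ is a summable family $(V_e)_{e\in E}$ in $\mathsf C$. Choose $\Omega$ which witnesses this and contains the function $\zeta$ equal to $0$ at $0$ and to $d$ on $E^*$. Put $P=P_\Omega$ and $s=s_\Omega$. Let $\beta:P\to E_\bot$ be $e$ on $V_e$ and $\bot$ elsewhere. It is continuous. We claim that
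\begin{equation}\label{eq:formula}
Uf(x)=\beta_*f[s_*x]
\end{equation}
for every Kleisli morphism $f:X\to Y$ and every point $x$ of $S_EX$.

The measures $f[(s_{\Omega'})_*x]$ are carried by the $P_{\Omega'}$, and they are compatible by (M1). So they define a linear morphism $h:\mathsf C\to Y$. Let $\hat x:\cP(E)\to X$ be the linear morphism given by $x$. For $\alpha:E\pto A=D^k$,
\[ h(\eta_A(\alpha)_a)=T^{k+1}f((\bar\alpha,\tau_\alpha)_*x)_{(a,0)}=f_A(\alpha_*x)_a . \]
Hence $h\circ\eta=f\circ\hat x$. Applying $U$ and evaluating at $x^0$ gives $Uf(x)_e=h(V_e)$, which is \eqref{eq:formula}.

We draw four consequences.
\begin{itemize}
\item Taking $f=\mathrm{id}$ and $x=x^0$ in \eqref{eq:formula} gives $\beta s=\mathrm{id}$.
\item Taking $f=\bil$ and $x=(x^0,x^0)$, the Leibniz rule gives $\beta(se+se')=e+e'$ in $E_\bot$.
\item The zero test gives $V_0=\eta(\{0\})=\{\mu\mid\mu\zeta=0\}$, which is the second condition on interpretations.
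\item If $U$ is analytic, then $\bigcup_eV_e=\eta(E)=P$, so $\beta(P)=E$.
\end{itemize}

\medskip\noindent\emph{Step 3: $K=K(\beta,\beta)$ is definable.}
Let $h:\mathsf C\to X$ be linear, and let $y$ be its restriction to the clopen subsets of $P$. Then $y=(h\circ\eta)[s_*x^0]$, as one sees on marginals. Functoriality of $U$ and \eqref{eq:formula} give
\begin{equation}\label{eq:chain}
\beta_*g[y]=U(g\circ h\circ\eta)(x^0)=Ug(\beta_*y)
\end{equation}
for every Kleisli morphism $g$ with source $X$. This applies in particular to $X=\two^I$ and $h(V)=\{i\mid V\cap W_i\neq\emptyset\}$, for any clopen sets $W_i\subseteq P$.

Fix $k$ coordinates of $P$, and let $I\subseteq D^k\times D^k\times D$ be the corresponding projection of $K$. It suffices to prove that $\cl I=I$. For each $i=(u,v,t)\in I$, continuity of $\beta$ gives non-empty clopen sets $W_i\subseteq[u]$ and $W'_i\subseteq[v]$ with $W_i\times W'_i\times\{t\}\subseteq K$. Define a $\two^I$-valued measure on $P\times P\times D$ by
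\[ z(V)=\{i=(u,v,t)\mid V\text{ meets }W_i\times W'_i\times\{t\}\}. \]
It is carried by $K$, so $\beta_*p_*z=\beta_*p'_*z$ by \eqref{eq:pp}. Both $p_*z$ and $p'_*z$ are of the form to which \eqref{eq:chain} applies. With (M1), we obtain
\begin{equation}\label{eq:two}
\beta_*p_*g[z]=\beta_*p'_*g[z]\qquad\text{for all }g .
\end{equation}

Now let $w=(u,v,t)\in\cl I$. For $G\subseteq I\times A$, put $g_A(G)=\{a\mid(w,a)\in\cl G\}$. By Lemma~\ref{lem:cl} this is a Kleisli morphism $g:\two^I\to\two$. The marginal of $z$ on the $2k+1$ chosen coordinates is the diagonal of $I$. Its closure is the diagonal of $\cl I$, so the marginal of $g[z]$ is $\{w\}$. Hence $g[z]$ is a non-zero measure on $P\times P\times D$, concentrated on $[u]\times[v]\times\{t\}$.

Let $F$ be the set of the $e\in E_\bot$ such that $\{\beta p=e\}$ has non-zero measure for $g[z]$. It is a non-empty subset of $\beta([u])$. There are two cases.
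\begin{itemize}
\item If $t\neq0$, the right-hand side of \eqref{eq:two} vanishes. So $F=\{\bot\}$, and $w\in I$.
\item If $t=0$, define the non-empty set $F'\subseteq\beta([v])$ in the same way with $p'$. By \eqref{eq:two}, $F\cap E=F'\cap E$. So $F$ and $F'$ share an element of $E$, or both are $\{\bot\}$. Again $w\in I$.
\end{itemize}

\medskip\noindent\emph{Step 4: $\beta$ is a morphism.}
We have $\beta0=0$ by Step 2, and $K$ is a submonoid by Step 3. If $\beta u,\beta v\in E$, then $(u,s\beta u,0)+(v,s\beta v,0)\in K$. Therefore $\beta(u+v)=\beta(s\beta u+s\beta v)=\beta u+\beta v$. If $\beta u=\bot$, then $(u,0,d)+(v,v,0)\in K$, so $\beta(u+v)=\bot$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Condition 1 implies condition 2, since $\cG_D$ has an analytic $D$-differentiation. The other two implications are Theorems~\ref{thm:nec} and~\ref{thm:suff}.
\end{proof}

\begin{remark}
For finite $D$ and $E$, Theorem~B also holds with finite sums. Indeed Theorem~\ref{thm:suff} holds in both settings, and $\cG_D$ is a model in both.
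\end{remark}

\section{Explicit criteria and examples}\label{sec:ex}

Let $R$ consist of the zero map of $D$ and of the endomorphisms $r$ with $r^{-1}(0)=\{0\}$. It is a semiring for pointwise addition and composition. As a subset of $D^D$, it is defined by the conditions $r(0)=0$, $r(a+b)=r(a)+r(b)$, and $r(a)=0\Rightarrow r(b)=0$ for $a,b\in D^*$. We give it the induced topology.

The semiring $R$ acts coordinatewise on $D^J$ and preserves the three kinds of conditions. So definable sets are $R$-submodules. The converse holds in two important cases.

\begin{lemma}\label{lem:modules}
Suppose that $D$ is finite, or that there is an additive map $\ell:R\to\N$ with $\ell^{-1}(0)=\{0\}$. Then every closed $R$-submodule of $D^J$ is definable.
\end{lemma}

\begin{proof}
It suffices to treat a submodule $M=\{m_1,m_2,\dots\}$ of $D^k$. An unknown $r\in R$ stands for unknowns $r(a)$, $a\in D$, subject to the conditions above. Then $rm_i$ is a tuple of these unknowns.

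If $D$ is finite, $M$ is defined by $v=\sum_{i\leq|M|}r_im_i$. In the second case, take unknowns $v_i\in D^k$ and $r_i,n_i,t_i\in R$, with $v_0=v$ and, for all $i\geq1$,
\[ v_{i-1}=r_im_i+v_i,\qquad n_{i-1}=n_i+t_i,\qquad t_i(d)=0\Rightarrow v_i=0 . \]
In a solution, $\sum_i\ell(t_i)\leq\ell(n_0)$, so some $t_i$ is zero. Then $v=\sum_{j\leq i}r_jm_j\in M$.

Conversely, $v=m_q$ extends to a solution. Take $r_q=1$ and the other $r_i$ zero. Take $v_i=v$ and $t_i=1$ for $i<q$, both being zero for $i\geq q$. Finally take $n_i=\sum_{j>i}t_j$.
\end{proof}

\subsection{Finite monoids}

An \emph{action} of $R$ on $E$ is an $R$-module structure on the monoid $E_\bot$ such that $r\bot=\bot$ and $re\neq0$ for all $r\neq0$ and $e\in E^*$. It is \emph{total} if $E$ is a submodule.

Every interpretation induces an action, which is total if the interpretation is. Put $r\,\beta(u)=\beta(ru)$ and $r\bot=\bot$ for $r\neq0$. This is well defined because $K(\beta,\beta)$ is a submodule. The condition $re\neq0$ follows from $\zeta(ru)=r(\zeta u)$.

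\begin{corollary}\label{cor:finite}
Let $D$ be finite. Then $E$ has an interpretation (resp.\ a total interpretation) in $D$ if and only if $E$ is finite and has an action (resp.\ a total action) of $R$.
\end{corollary}

\begin{proof}
If there is an interpretation, then $P$ is compact, so $E$ is finite. Conversely, given an action, take $P=R^{E^*}\subseteq D^{D\times E^*}$, $\beta(r)=\sum_er_e\,e$ and $\zeta(r)=\sum_er_e(d)$. The set $K(\beta,\beta)$ is a submodule, so it is definable by Lemma~\ref{lem:modules}.
\end{proof}

\begin{example}
Let $D=\N/(n\sim n')$ with $1\leq n<n'$. Then $R=D$, with the multiplication inherited from $\N$. So an analytic $D$-differentiation implies an $E$-differentiation exactly when $E$ is finite and $ne=n'e$ in $E_\bot$ for all $e$. The case $n'=n+1$ is the Taylor formula with a remainder of \cite{EW26}. The case $(n,n')=(1,2)$ is that of finite differences, which imply exactly the calculi of the finite idempotent partial monoids.
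\end{example}

\subsection{Taylor expansion is universal}

A family $(T_E)_E$ of differentiations is \emph{natural} if $T_{E\times E'}=T_ET_{E'}$ and $\phi_*T_Ef(x)=T_{E'}f(\phi_*x)$ for every morphism $\phi:E\pto E'$.

\begin{proof}[Proof of Theorem A]
Clearly condition 1 implies condition 2. Let $T$ be an analytic $\N$-differentiation. For $D=\N$ we have $R=\N$, so by Lemma~\ref{lem:modules} every closed submonoid of a power of $\N$ is definable.

Write $E^*=\{e_1,e_2,\dots\}$. Let $P$ be the set of the sequences $(\sum_ii\,a_i,\,a_1,a_2,\dots)$ of natural numbers, where $(a_i)$ has finite support. Only finitely many of them have a given first coordinate, so $P$ is closed and discrete. Put $\beta=\sum_ia_ie_i$, and let $\zeta$ be the first coordinate. This is an interpretation, and it is total if $E$ is. Theorem~\ref{thm:suff} gives the required $T_E$.

Lemma~\ref{lem:K} now applies to every continuous monoid morphism $\gamma$ on a closed submonoid, since $K(\gamma,\beta)$ is then a closed submonoid. We use it three times.
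\begin{itemize}
\item For $\gamma=\mathrm{id}_\N$ it gives $T_\N=T$.
\item For $\gamma=\phi\beta$, where $\phi:E\pto E'$, it gives $\phi_*T_Ef(x)=T_{E'}f(\phi_*x)$.
\item For $\gamma=\beta\times\beta'$, together with Lemma~\ref{lem:fubini}, it gives $T_ET_{E'}=T_{E\times E'}$.
\end{itemize}
So the family is natural and contains $T$.

Any natural family containing $T$ is equal to $T^k$ on $\N^k$. It is then determined on the free monoid $\N^{(E^*)}$, because the partial identities $\N^{(E^*)}\pto\N^{I}$, for finite $I\subseteq E^*$, are morphisms whose domains cover $\N^{(E^*)}$. Finally it is determined on $E$, because evaluation $\N^{(E^*)}\pto E$ is a morphism which has a section as a function.

In the finite setting, let $E$ be finite and $n=(|E|+1)!$. Then $ne=2ne$ in $E_\bot$ for all $e$. So $C_n$ acts on $E$, totally if $E$ is total. We conclude by Corollary~\ref{cor:finite} and Theorem~\ref{thm:suff}.
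\end{proof}

\begin{remark}
Suppose that the canonical morphisms $\der^n:{!X}\to X^{\otimes n}$ are jointly monic, as in the finitary categories of \cite{GTW26}. Then there is at most one $E$-differentiation. Indeed $\der^n\circ\delta$ is $x\mapsto x\cdots x$, whose image under $T$ is fixed by the Leibniz rule and the unit. This determines $T\delta=\partial$. So such a model, if it has an analytic Taylor expansion, has exactly one $E$-differentiation for every $E$.
\end{remark}

Call $D$ \emph{universal} if, in every model with countable sums, an analytic $D$-differentiation implies condition 1 of Theorem~A.

\begin{corollary}
$D$ is universal if and only if there is a continuous semiring morphism $\deg:R\to\N$ with $\deg^{-1}(0)=\{0\}$.
\end{corollary}

\begin{proof}
By Theorems A and B, $D$ is universal if and only if $\N$ has a total interpretation in $D$. Given one, $\deg r=r\cdot1=\beta(r\,s(1))$ has the required properties. Conversely, take $P=R$, $\beta=\deg$ and $\zeta(r)=r(d)$. The kernel of $\beta$ is a closed submodule, so it is definable by Lemma~\ref{lem:modules}.
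\end{proof}

\begin{example}
The endomorphisms of a non-zero submonoid of $\N$ are multiplications by rationals $\rho$ with $\rho^kd\in\N$ for all $k$. These rationals are integers, so $R=\N$ and the submonoid is universal.

The monoid $\N^2$ is not universal. The endomorphisms $\mathrm{diag}(1,2)$ and $\mathrm{diag}(2,1)$ are conjugate in $R$, so they would have the same degree, but their sum has degree $3$. Nor is $\mathbb Q_{\geq0}$ universal, since $\frac12+\frac12=1$ in $R$.
\end{example}

\subsection{Limits of the results}

We first show that an action does not replace an interpretation in general, even for finitely generated monoids.

\begin{example}
Let $D=\N\cup\{\infty\}$, so that $R=D$. Let $E=\{0,o,e,\infty\}$ be the quotient which identifies all odd numbers, and all positive even numbers. Then $R$ has a total action on $E$.

Suppose that $E$ has an interpretation. The three kinds of conditions are closed for the topology of the one-point compactification on $D$. By compactness, all definable sets are closed for this topology. Put $u=s(o)$. Then $(2u,2nu,0)\in K(\beta,\beta)$ for all $n\geq1$, and in the limit $\beta(\infty u)=e$. But $\infty u+u=\infty u$, whereas $e+o\neq e$. So there is no interpretation.
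\end{example}

The uniqueness statement of \cite{EW26} does not extend to all exponentials. This differs from the situation for coderelictions, which are always unique \cite{Lem25}.

\begin{proposition}\label{prop:nonunique}
There is a closed, representably summable model with two distinct analytic $\N$-differentiations. It satisfies the conditions of Theorem~A and is not Lafont.
\end{proposition}

\begin{proof}
Take $\cA=\cA_\N\times\cA_\N$ with $|(A,A')|=A\times A'$. The objects $(\N,\N^0)$ and $(\N^0,\N)$ give analytic differentiations $T$ and $T'$ on $\cG(\cA)$. The operation $f(M)=\{(2a,a')\mid(a,a')\in M\}$ is natural, so it is a Kleisli morphism $\two\to\two$. On points, $Tf(\{1\})=\{2\}$ and $T'f(\{1\})=\{1\}$.

Both differentiations are representable in the sense of \cite[\S6.1]{EW26}. Indeed $\cP|A_0|$ is the image under $L$ of a representable functor, so it is a coalgebra, and the morphisms of $\cA$ give coalgebra morphisms. By the uniqueness theorem of \cite{EW26}, the model is not Lafont.
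\end{proof}

Finally, analyticity is needed in Theorem~A even to obtain finite differences. Let $B=\{0,1\}$ with $1+1=1$.

\begin{proposition}
There is a closed, representably summable model with an $\N$-differentiation and no $B$-differentiation.
\end{proposition}

\begin{proof}
Let $\cA$ be the subcategory of $\cA_\N$ of the partial matrices with $\phi^{-1}(0)=\{0\}$. It has the same coproducts, and it contains the maps of Proposition~\ref{prop:axioms} other than erasure. So $\cG(\cA)$ has an $\N$-differentiation.

The morphisms of $\cA$ have finite fibres. Hence the following operations on subsets of $\N^k$ are natural:
\[ \nu(M)=M\setminus\{0\},\qquad\lambda(M_1,M_2,\dots)=\{a\mid a\in M_i\text{ for infinitely many }i\}. \]
They are Kleisli morphisms $\two\to\two$ and $\two^{\N}\to\two$, and they satisfy
\[ \nu M\cup\{0\}=M\cup\{0\},\qquad\lambda(M,M,\dots)=M,\qquad\lambda(\nu M,\,\nu M+\nu M,\,\dots)=\emptyset . \]
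Here the sum of two sets is their convolution.

A $B$-differentiation $U$ would preserve projections, unions and $\emptyset$, which are linear. It would preserve sums of sets by the Leibniz rule, and the constant $\{0\}$ by commutation with the unit. Apply $U$ to the three identities at the point $M=\{1\}\subseteq B$. The first gives $1\in U\nu(M)$, and the zero test gives $0\notin U\nu(M)$. So $U\nu(M)=M$. Since $M+M=M$, the other two identities give $M=U\lambda(M,M,\dots)=\emptyset$, a contradiction.
\end{proof}

\section*{Conclusion}

The coherent calculi indexed by monoids of degrees all exist as soon as analytic Taylor expansion does, and this hypothesis is necessary. The calculi implied by any analytic one are determined by a condition on the two monoids alone, and can be tested in a single model.

Theorem~B places no restriction on the target $E$, but its hypothesis concerns a total $D$ and an analytic differentiation. We have not classified the consequences of a non-analytic differentiation, such as the first-order one. The last proposition shows that the answer must be different there.

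\end{document}
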